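# The quantum Clarke–Barron theorem and the quantum Jeffreys prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler and Slater asked whether the Clarke–Barron theory of universal coding extends to parametric families of quantum states, and what replaces Jeffreys' prior. We answer both questions for arbitrary regular families, of any rank, on any separable Hilbert space. We determine the pointwise, Bayes and minimax redundancies up to $o(1)$. The optimal prior has density proportional to $\exp\big(\frac12\int_0^1\log\det J_t\,dt\big)$, where $J_t$ interpolates between the left, symmetric and right logarithmic derivative Fisher matrices. No Riemannian metric on the state space produces this prior for all models. The proof uses a new, dimension-free, two-sided inequality for the Holevo information.

## 1. Introduction

Let $\rho_\theta$, $\theta\in\Theta\subset\mathbb R^k$, be a Borel family of density operators on a separable Hilbert space $\mathcal H$. Write $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$, with natural logarithms; $\sigma$ need not be normalized. A state $\tau$ on $\mathcal H^{\otimes n}$, used as a code, has redundancy $D(\rho_\theta^{\otimes n}\|\tau)$. For a prior $\mu$ put
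$$M_n^\mu=\int\rho_\theta^{\otimes n}\,d\mu,\qquad \chi_n(\mu)=\int D(\rho_\theta^{\otimes n}\|M_n^\mu)\,d\mu .$$
The Bayes redundancy $\chi_n(\mu)$ is the Holevo information of $n$ copies. The minimax and maximin redundancies are
$$\mathcal R_n=\inf_\tau\sup_\theta D(\rho_\theta^{\otimes n}\|\tau),\qquad \mathcal C_n=\sup_\mu\chi_n(\mu).$$
Throughout, $a_n=\frac k2\log\frac{n}{2\pi e}$.

For smooth classical models with Fisher matrix $J$ and prior density $w$, Clarke and Barron [2] proved that the mixture has redundancy $a_n+\log(\sqrt{\det J}/w)+o(1)$. They also proved that Jeffreys' prior, proportional to $\sqrt{\det J}$, is asymptotically least favorable.

### Previous results

- Krattenthaler and Slater [15] posed the quantum problem and solved it for a one-parameter family of priors on the Bloch ball. They found a nonclassical term $\frac1{2r}\log\frac{1-r}{1+r}$, and asked whether some monotone metric gives the optimal prior. A qubit candidate due to Grosse, Krattenthaler and Slater is reported in [18].
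- Hayashi [11] treated the model of all faithful states on $\mathbb C^d$. He found the optimal prior and the minimax constant, with the limit in $n$ taken before the supremum over states.
- Hayden, Maloney, Wang and Yang [12] found the constant for the $U(d)$-orbit of a state with distinct positive eigenvalues, and the extra cost of an unknown spectrum.
- For submodels, Yang, Bai, Chiribella and Hayashi [23] obtained the leading term $\frac k2\log n$ in a related compression problem. Górecki, Lu, Macchiavello and Maccone [7] bounded the Holevo information of one-parameter families by the symmetric Fisher information.

The exact constants above rely on unitary invariance. To my knowledge, no formula was known for a general model.

### Results

Let $\mathsf{HS}$ be the Hilbert space of Hilbert–Schmidt operators on $\mathcal H$, with $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. Put $\xi_\theta=\sqrt{\rho_\theta}\in\mathsf{HS}$. Call an interior point $\theta_0$ of $\Theta$ **regular** if:

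- **(R1)** $\theta\mapsto\xi_\theta\in\mathsf{HS}$ is $C^1$ near $\theta_0$, with linearly independent partial derivatives at $\theta_0$;
- **(R2)** $\inf_{|\theta-\theta_0|\ge\delta}\|\rho_\theta-\rho_{\theta_0}\|_1>0$ for every $\delta>0$.

These are the usual conditions of continuous differentiability in quadratic mean and of identifiability. In finite dimension, every $C^1$ immersed family of constant rank satisfies (R1).

For $z\in\mathbb C^k$ write $\partial_z=\sum_a z_a\partial_a$. For $0<t<1$ define a complex Hermitian $k\times k$ matrix $J_t(\theta)$ by
$$z^*J_tz=\sum_{i,j:\ p_i+p_j>0}\frac{|(\partial_z\rho_\theta)_{ij}|^2}{tp_i+(1-t)p_j},$$
where the entries are taken in an eigenbasis of $\rho_\theta$, with eigenvalues $p_i$. These matrices are known from the theory of monotone metrics and from estimation theory [16, 21, 22]. The matrix $J_{1/2}$ is the usual symmetric Fisher matrix. Define
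$$\boxed{\ \mathcal J(\theta)=\exp\Big(\frac12\int_0^1\log\det J_t(\theta)\,dt\Big).\ }$$
The measure $\mathcal J\,d\theta$ is invariant under reparametrization. For commuting states it is Jeffreys' measure.

**Theorem 1 (pointwise redundancy).** Let $\theta_0$ be regular. Let $\mu$ be a prior that has, near $\theta_0$, a density $w$ that is continuous and positive at $\theta_0$. Then, as $n\to\infty$ and $\theta\to\theta_0$ jointly,
$$D(\rho_\theta^{\otimes n}\|M_n^\mu)=\frac k2\log\frac n{2\pi e}+\frac12\int_0^1\log\det J_t(\theta_0)\,dt-\log w(\theta_0)+o(1).$$
In particular, the expansion with $\theta=\theta_0$ is uniform on compact sets of regular points at which $w$ is continuous and positive.

The next theorem allows boundaries, drops of rank and self-intersections. The supremum in $\mathcal R_n$ includes all such points.

**Theorem 2 (minimax redundancy and the optimal prior).** Let $\Theta$ be compact and of positive volume. Suppose that $\theta\mapsto\xi_\theta$ is Lipschitz and that almost every point is regular. Put $Z=\int_\Theta\mathcal J\,d\theta$ and $d\pi=\mathcal J\,d\theta/Z$.

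(a) Both $\mathcal R_n$ and $\mathcal C_n$ equal $a_n+\log Z+o(1)$.

(b) Every sequence of priors with $\chi_n(\mu_n)=\mathcal C_n-o(1)$ converges weakly to $\pi$.

(c) Suppose also that $\Theta$ is a finite union of sets on which $\xi$ is bi-Lipschitz. Then, for every prior $\mu$,
$$\chi_n(\mu)-a_n\longrightarrow\log Z-D(\mu\|\pi)\in[-\infty,\infty).$$

The last theorem is nonasymptotic. Let $w$ be a probability density with $\sqrt w\in C_c^1(\mathbb R^k)$. Put $H(w)=-\int w\log w$ and $I(w)=\int\nabla w\nabla w^{\mathsf T}/w$. For bounded operators put
$$\langle A,B\rangle_{t,\rho}=\operatorname{Tr}A^*\big(t\rho B+(1-t)B\rho\big).$$
With $z\cdot\theta=\sum_a z_a\theta_a$, define Hermitian matrices $\mathcal I_t$ and $V_t$ by
$$\mathcal I_t=I(w)+\int wJ_t\,d\theta,\qquad z^*V_tz=\inf_{A\in B(\mathcal H)}\int w(\theta)\,\|A-(z\cdot\theta)1\|_{t,\rho_\theta}^2\,d\theta .$$
The infimum is a squared distance to a subspace, so it is a Hermitian form in $z$. It is concave in $t$, and $V_t\le\operatorname{Cov}(w)$.

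**Theorem 3 (two-sided bound on the Holevo information).** If $\xi$ is $C^1$ near the support of $w$, then
$$\frac12\int_0^1\log\det(2\pi e\,\mathcal I_t^{-1})\,dt\ \le\ H(w)-\chi_1(w)\ \le\ \frac12\int_0^1\log\det(2\pi e\,V_t)\,dt .$$

For commuting states these are Efroimovich's inequality [5] and the Gaussian maximum entropy bound. Section 5 shows that both sides become exact in the local limit of every regular model.

Section 3 proves Theorem 3. Section 4 shows that local trace norms converge, which gives the existence of a local redundancy constant. Section 5 evaluates this constant using Theorem 3. Sections 6 and 7 prove Theorems 1 and 2, and Section 8 gives consequences.

## 2. Preliminaries

### The matrices $J_t$

Suppose that $\xi$ is $C^1$ near $\theta$, and drop $\theta$ from the notation. Let $Q$ be the projection onto $\ker\xi$, and put $x_i=\sqrt{p_i}$. The operators $\partial_a\xi$ are self-adjoint, and
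$$\langle\xi,\partial_a\xi\rangle=0,\qquad Q(\partial_a\xi)Q=0,\qquad \partial_a\rho=\xi\,\partial_a\xi+(\partial_a\xi)\,\xi .\tag{1}$$
The middle identity holds because $Q\xi_{\theta'}Q\ge0$ vanishes at $\theta'=\theta$. Hence
$$z^*J_tz=\sum m_t(x_i,x_j)\,|(\partial_z\xi)_{ij}|^2,\qquad m_t(x,y)=\frac{(x+y)^2}{tx^2+(1-t)y^2}\in\Big[1,\frac1{t(1-t)}\Big].$$
With $G_{ab}=\langle\partial_a\xi,\partial_b\xi\rangle$, this gives
$$G\le J_t\le\frac{G}{t(1-t)},\qquad \sqrt{\det G}\le\mathcal J\le e^k\sqrt{\det G}.\tag{2}$$

**Lemma 4.**

(i) $J_t$ is continuous in $\theta$, and so is $\mathcal J$ where $G>0$.

(ii) $J_t$ does not increase under channels. For the family $\rho_\theta^{\otimes n}$ it equals $nJ_t$.

(iii) If $G>0$, then
$$z^*J_t^{-1}z=\inf\big\{\|A\|_{t,\rho}^2:\ A\in B(\mathcal H),\ \operatorname{Tr}\rho A=0,\ \operatorname{Tr}(\partial_a\rho)A=z_a\text{ for all }a\big\}.$$

*Proof.* (i) The measure $\sum|(\partial_z\xi)_{ij}|^2\delta_{(x_i,x_j)}$ on $[0,1]^2$ has moments $\langle\partial_z\xi,\xi^r(\partial_z\xi)\xi^s\rangle$, so it is weakly continuous in $\theta$. By (1) it has no atom at the origin, which is the only discontinuity of the bounded function $m_t$. Thus $J_t$ is continuous. For $\mathcal J$, use (2) and dominated convergence.

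(ii) The completion of $B(\mathcal H)$ in $\|\cdot\|_{t,\rho}$ is the $\ell^2$ space of matrices with weights $tp_i+(1-t)p_j$. It contains the score $\mathsf L_z$, with entries $(\partial_z\rho)_{ij}/(tp_i+(1-t)p_j)$. We have $\langle A,\mathsf L_z\rangle_{t,\rho}=\operatorname{Tr}A^*\partial_z\rho$. Therefore $\mathsf L_z\perp1$, and
$$z^*J_tz=\|\mathsf L_z\|_{t,\rho}^2=\sup_A\big\{2\operatorname{Re}\operatorname{Tr}A^*\partial_z\rho-\|A\|_{t,\rho}^2\big\}.$$
For a channel $\mathcal N$, the Kadison–Schwarz inequality gives $\|\mathcal N^*A\|_{t,\rho}\le\|A\|_{t,\mathcal N\rho}$. This proves monotonicity. The score of $\rho^{\otimes n}$ is the sum of the $n$ one-site scores, and these are orthogonal.

(iii) The constraints read $\langle1,A\rangle_{t,\rho}=0$ and $\langle\mathsf L_a,A\rangle_{t,\rho}=z_a$. In the completion, the minimizer is $\mathsf L_u$ with $u=J_t^{-1}z$. A dense subspace meets every closed affine subspace of finite codimension densely, so bounded $A$ give the same infimum. ∎

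### Relative entropy and testing

We use data processing, joint lower semicontinuity of $D$, and Donald's identity for an ensemble with average $\bar\rho$ (see [13]):
$$\int D(\rho_\theta\|\tau)\,d\mu=\int D(\rho_\theta\|\bar\rho)\,d\mu+D(\bar\rho\|\tau).\tag{3}$$

For a state $\rho$ and a nonzero positive trace-class operator $\sigma$, put
$$b(\rho,\sigma)=\min_{0\le T\le1}\{\operatorname{Tr}\rho(1-T)+\operatorname{Tr}\sigma T\}=1-\operatorname{Tr}(\rho-\sigma)_+=\tfrac12\big(1+\operatorname{Tr}\sigma-\|\rho-\sigma\|_1\big).$$
This is increasing and concave in $\sigma$, and $0\le b\le\min(1,\operatorname{Tr}\sigma)$. Frenkel's formula [6], extended to infinite dimension by Jenčová [14], says that for states
$$D(\rho\|\sigma)=\int_0^1\operatorname{Tr}(\rho-\gamma\sigma)_-\frac{d\gamma}\gamma+\int_1^\infty\operatorname{Tr}(\rho-\gamma\sigma)_+\frac{d\gamma}\gamma .$$
Equivalently,
$$D(\rho\|\sigma)=\int_0^\infty\big(\min(1,\gamma)-b(\rho,\gamma\sigma)\big)\frac{d\gamma}{\gamma}.\tag{4}$$
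Replacing $\sigma$ by $c\sigma$ lowers both sides by $\log c$, so (4) also holds for unnormalized $\sigma$. In particular, $D$ is decreasing in $\sigma$.

Let $B_R\subset\mathbb R^k$ be the closed ball of radius $R$ about $0$, with volume $|B_R|$.

**Lemma 5.** Let $\varphi_h$, $h\in B_1$, be a continuous family of states with $\|\varphi_h-\varphi_0\|_1\le\Lambda|h|$. If $\sigma\ge\int_{B_1}\varphi_h\,dh$, then
$$1-b(\varphi_0,\gamma\sigma)\le C\gamma^{-1/k}\quad(\gamma>0),\qquad D(\varphi_0\|\sigma)\le C,$$
where $C$ depends only on $k$ and $\Lambda$.

*Proof.* Define $r$ by $\gamma|B_r|=1$. If $r\le1$, then $\gamma\sigma$ dominates the average of $\varphi_h$ over $B_r$, so $\operatorname{Tr}(\varphi_0-\gamma\sigma)_+\le\Lambda r$. If $r>1$, then $1-b\le r$. This proves the first bound, and (4) gives the second. ∎

A self-adjoint unit vector $\psi\in\mathsf{HS}$ purifies the state $\psi^2$. For two such vectors,
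$$\|(\psi^2)^{\otimes n}-(\psi'^2)^{\otimes n}\|_1\le2\sqrt{1-\langle\psi,\psi'\rangle^{2n}}\le2\sqrt n\,\|\psi-\psi'\|.\tag{5}$$

## 3. Proof of Theorem 3

We use Stam's heat flow method [19]; see [3] for quantum versions. The new step is to write the entropy production as an integral over $t$, and to bound it separately for each $t$ as a complex matrix.

Assume first that $\dim\mathcal H<\infty$ and that $\rho_\theta\ge\varepsilon1$ for some $\varepsilon>0$.

**Step 1: the flow.** Let $\theta$ have density $w$, let $N$ be an independent standard Gaussian vector, and put $Y=\theta+\sqrt sN$. Let $g_s$ be the density of $\sqrt sN$. Define
$$F_0=w\rho,\qquad F_s=F_0*g_s,\qquad w_s=\operatorname{Tr}F_s,\qquad \bar\rho=\int F_0,$$
$$E(s)=-\int\operatorname{Tr}F_s\log F_s\,dy+\operatorname{Tr}\bar\rho\log\bar\rho .$$
Then $E(s)=H(w_s)-\int w_sD(F_s/w_s\|\bar\rho)\,dy$. In particular, $E(0)=H(w)-\chi_1(w)$. By data processing, the subtracted term lies between $0$ and the mutual information of $\theta$ and $Y$, which is $H(w_s)-\frac k2\log(2\pi es)$. Also $H(w_s)\le\frac12\log\det\big(2\pi e(\operatorname{Cov}(w)+s)\big)$. Hence
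$$E(s)=\tfrac k2\log(2\pi es)+o(1)\qquad(s\to\infty).\tag{6}$$

As $s\to0$, $F_s\to F_0$ uniformly and with uniform Gaussian tails, so $E$ is continuous at $0$. We have $\varepsilon w_s\le F_s\le w_s$. Locally uniformly in $s>0$, we have $\|\log F_s(y)\|=O(1+|y|^2)$, and each derivative of $F_s$ is bounded by $w_s$ times a polynomial in $|y|$. So we may differentiate under the integral, use $\partial_sF_s=\frac12\Delta F_s$, and integrate by parts:
$$E'(s)=\frac12\sum_a\int\operatorname{Tr}(\partial_aF_s)(\partial_a\log F_s)\,dy=\frac12\int_0^1\operatorname{tr}K_{t,s}\,dt.\tag{7}$$
Here, in an eigenbasis of $F_s(y)$ with eigenvalues $f_i$,
$$z^*K_{t,s}z=\int\sum_{i,j}\frac{|(\partial_zF_s)_{ij}|^2}{tf_i+(1-t)f_j}\,dy .$$
The last equality in (7) uses $\frac{\log f-\log f'}{f-f'}=\int_0^1\frac{dt}{tf+(1-t)f'}$.

**Step 2: bounds for fixed $t$.** We claim that
$$(V_t+s)^{-1}\le K_{t,s}\le(\mathcal I_t^{-1}+s)^{-1}.\tag{8}$$
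Give matrix-valued functions of $(\theta,N)$ the inner product $\langle\!\langle A,B\rangle\!\rangle=\mathbb E\langle A,B\rangle_{t,\rho_\theta}$. Put
$$\ell_z=(\partial_z\log w(\theta))1+\mathsf L_z(\theta),\qquad \nu_z=-\frac{z\cdot N}{\sqrt s}\,1 .$$
Let $\ell_z^s=\ell_z^s(Y)$ solve $tF_s\ell_z^s+(1-t)\ell_z^sF_s=\partial_zF_s$. The squared norms of $\ell_z$, $\nu_z$ and $\ell_z^s$ are $z^*\mathcal I_tz$, $|z|^2/s$ and $z^*K_{t,s}z$. Moreover, $\ell_u\perp\nu_v$ for all $u,v$.

Since $\partial_zF_s=(\partial_zF_0)*g_s=F_0*\partial_zg_s$, every function $A(Y)$ of polynomial growth satisfies
$$\int\operatorname{Tr}A^*\partial_zF_s\,dy=\langle\!\langle A,\ell_z^s\rangle\!\rangle=\langle\!\langle A,\ell_z\rangle\!\rangle=\langle\!\langle A,\nu_z\rangle\!\rangle.\tag{9}$$

If $z=u+v$, then (9) gives $\|\ell_z^s\|^2=\langle\!\langle\ell_z^s,\ell_u+\nu_v\rangle\!\rangle$. By Cauchy–Schwarz,
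$$z^*K_{t,s}z\le u^*\mathcal I_tu+|v|^2/s .$$
Note that $\mathcal I_t\ge I(w)>0$. Taking $v=s(\mathcal I_t^{-1}+s)^{-1}z$ proves the upper bound in (8).

For a constant matrix $A$, put $B=A-(u\cdot Y)1$. By (9), $\langle\!\langle B,\ell_z^s\rangle\!\rangle=\langle\!\langle B,\nu_z\rangle\!\rangle=u^*z$. Also $\|B\|^2=\|A-(u\cdot\theta)1\|^2+s|u|^2$. Apply Cauchy–Schwarz and minimize over $A$:
$$|u^*z|^2\le\big(u^*(V_t+s)u\big)\big(z^*K_{t,s}z\big).$$
Taking $u=(V_t+s)^{-1}z$ proves the lower bound.

**Step 3: integration.** By (8), $0<\mathcal I_t^{-1}\le V_t\le\operatorname{Cov}(w)$. Inserting (8) in (7) and integrating gives
$$\frac12\int_0^1\log\frac{\det(V_t+s)}{\det V_t}\,dt\le E(s)-E(0)\le\frac12\int_0^1\log\frac{\det(\mathcal I_t^{-1}+s)}{\det\mathcal I_t^{-1}}\,dt .$$
As $s\to\infty$, both numerators are $s^k(1+o(1))$, uniformly in $t$. Together with (6), this proves the theorem in the present case.

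**Step 4: the general case.** Take finite-rank projections $P_m\uparrow1$ and put $\tau_m=P_m/\operatorname{Tr}P_m$. Define channels into the states on $P_m\mathcal H$ by
$$\mathcal N_m\rho=(1-\tfrac1m)\big(P_m\rho P_m+\operatorname{Tr}[\rho(1-P_m)]\,\tau_m\big)+\tfrac1m\tau_m .$$
The theorem holds for the family $\mathcal N_m\rho_\theta$; mark its quantities by $(m)$.

We have $\mathcal N_m\rho\to\rho$ in trace norm. Data processing, lower semicontinuity and Fatou's lemma therefore give $\chi_1^{(m)}\to\chi_1$. By Lemma 4(ii), $\mathcal I_t^{(m)}\le\mathcal I_t$. This proves the left inequality.

Using $P_mAP_m$ as a trial operator gives $\limsup_m z^*V_t^{(m)}z\le z^*V_tz$ for every $z$. Since $V_t^{(m)}\le\operatorname{Cov}(w)$, it follows that $\limsup_m\det V_t^{(m)}\le\det V_t$. The reverse Fatou lemma proves the right inequality. ∎

## 4. Convergence of local trace norms

In Sections 4–6, fix a regular point $\theta_0$ and write
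$$\varphi_h=\varphi_h^{n,\theta}=\rho_{\theta+h/\sqrt n}^{\otimes n}.$$
A *joint limit* is a limit as $n\to\infty$ and $\theta\to\theta_0$.

The next statement is a form of quantum local asymptotic normality; compare [9]. We need it in arbitrary rank and dimension, and with a moving base point. The proof approximates both an algebra and its commutant, an idea familiar from [10].

**Proposition 6.** For $h_1,\dots,h_m\in\mathbb R^k$ and real $c_1,\dots,c_m$, the joint limit of $\|\sum_lc_l\varphi_{h_l}\|_1$ exists.

*Proof.* Take any sequence $\theta_n\to\theta_0$. It suffices to show convergence along $(n,\theta_n)$ to a value independent of the sequence. Write $\xi=\xi_{\theta_0}$, $\rho=\xi^2$ and $\xi_n=\xi_{\theta_n}$.

**Step 1: the limit.** Let $\mathcal K=\{\zeta\in\mathsf{HS}:\langle\xi,\zeta\rangle=0,\ Q\zeta Q=0\}$. In the symmetric Fock space over $\mathcal K$, the exponential vectors satisfy $\langle e(\zeta),e(\zeta')\rangle=e^{\langle\zeta,\zeta'\rangle}$. They are linearly independent and span a dense subspace $\mathcal E$. The Weyl unitaries act by
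$$W(u)e(\zeta)=e^{-\|u\|^2/2-\langle u,\zeta\rangle}e(\zeta+u).$$

Let $\mathcal A$ be the space of bounded self-adjoint $A$ with $\operatorname{Tr}\rho A=0$. Let $\mathcal M$ be the von Neumann algebra generated by the $W(iA\xi)$, $A\in\mathcal A$. By (1), $\partial_h\xi\in\mathcal K$. Put $\Omega_h=e^{-\|\partial_h\xi\|^2/2}e(\partial_h\xi)$. We show that the limit is
$$\Gamma=\sup\Big\{\sum_lc_l\langle\Omega_{h_l},X\Omega_{h_l}\rangle:\ X=X^*\in\mathcal M,\ \|X\|\le1\Big\}.$$

**Step 2: the commutant.** We claim that a bounded operator commuting with all $W(i\xi A)$, $A\in\mathcal A$, belongs to $\mathcal M$.

Araki's duality theorem [1, 4] states that, for every real subspace $K\subset\mathcal K$,
$$\{W(u):u\in K\}'=\{W(v):v\in\mathcal K,\ \operatorname{Im}\langle u,v\rangle=0\text{ for all }u\in K\}''.$$
Since $W$ is strongly continuous, it suffices to prove the following. If $\zeta\in\mathcal K$ and $\operatorname{Im}\langle\xi A,\zeta\rangle=0$ for all $A\in\mathcal A$, then $\zeta$ lies in the closure of $\mathcal A\xi$.

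This hypothesis and $\operatorname{Tr}\xi\zeta=0$ imply that $\xi\zeta$ is self-adjoint. That is, $x_i\zeta_{ij}=x_j\overline{\zeta_{ji}}$. Define a Hermitian matrix by $A_{ij}=(\zeta_{ij}+\overline{\zeta_{ji}})/(x_i+x_j)$, with $0/0=0$. Then $A_{ij}x_j=\zeta_{ij}$ for all $i,j$; when $x_i=x_j=0$ this uses $Q\zeta Q=0$. The finite truncations $A^{(r)}$ therefore satisfy $A^{(r)}\xi\to\zeta$ and $\operatorname{Tr}\rho A^{(r)}\to\langle\xi,\zeta\rangle=0$. Subtracting their means proves the claim.

**Step 3: approximation.** Say that a sequence $v_n\in\mathsf{HS}$ has *type* $(\alpha,\zeta)\in\mathbb C\times\mathcal K$ if
$$n(\langle\xi_n,v_n\rangle-1)\to\alpha,\qquad \sqrt n\,(v_n-\xi_n)\to\zeta .$$
For two such sequences, expanding $\langle v_n-\xi_n,v_n'-\xi_n\rangle$ gives
$$n(\langle v_n,v_n'\rangle-1)\to\bar\alpha+\alpha'+\langle\zeta,\zeta'\rangle.\tag{10}$$

Define linear maps $\iota_n:\mathcal E\to\mathsf{HS}^{\otimes n}$ by
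$$\iota_ne(\zeta)=\big(\xi_n+n^{-1/2}(\zeta-\langle\xi_n,\zeta\rangle\xi_n)\big)^{\otimes n}.$$
The vector in parentheses has type $(0,\zeta)$. By (10), $\langle\iota_n\Psi,\iota_n\Psi'\rangle\to\langle\Psi,\Psi'\rangle$ for $\Psi,\Psi'\in\mathcal E$. Also by (10), every sequence of type $(\alpha,\zeta)$ satisfies
$$\|v_n^{\otimes n}-e^\alpha\iota_ne(\zeta)\|\to0.\tag{11}$$

The unit vectors $\xi_{\theta_n+h/\sqrt n}$ have real inner product with $\xi_n$. By (R1) they have type $(-\frac12\|\partial_h\xi\|^2,\partial_h\xi)$. Hence, for uniformly bounded operators $X_n$ on $\mathcal H^{\otimes n}$, acting by left multiplication,
$$\operatorname{Tr}\varphi_hX_n=\langle\iota_n\Omega_h,X_n\iota_n\Omega_h\rangle+o(1).\tag{12}$$

For $A\in\mathcal A$, put $U_n(A)=\exp\big(i(A-\operatorname{Tr}\xi_n^2A)/\sqrt n\big)$ and $u=iA\xi$. By Taylor expansion, $U_n(A)^*\xi_n$ has type $(-\frac12\|u\|^2,-u)$. If $v_n$ has type $(\alpha,\zeta)$, then (10) shows that $U_n(A)v_n$ has type $(\alpha-\frac12\|u\|^2-\langle u,\zeta\rangle,\ \zeta+u)$. The same computation applies to $v_nU_n(A)$, with $u=i\xi A$. By (11), for all $\Psi\in\mathcal E$,
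$$\|U_n(A)^{\otimes n}(\iota_n\Psi)-\iota_nW(iA\xi)\Psi\|\to0,\qquad \|(\iota_n\Psi)U_n(A)^{\otimes n}-\iota_nW(i\xi A)\Psi\|\to0.\tag{13}$$

**Step 4: upper bound.** Choose self-adjoint contractions $X_n$ that attain the trace norms. Choose a free ultrafilter along which these norms tend to their upper limit. Along it, define
$$\langle\Psi,X\Psi'\rangle=\lim\langle\iota_n\Psi,X_n\iota_n\Psi'\rangle\qquad(\Psi,\Psi'\in\mathcal E).$$
This defines a self-adjoint contraction $X$ on Fock space. Left and right multiplication commute, so the second part of (13) gives $W(i\xi A)^*XW(i\xi A)=X$. By Step 2, $X\in\mathcal M$. By (12), the upper limit is at most $\Gamma$.

**Step 5: lower bound.** The linear span of the $W(iA\xi)$ is a weakly dense $*$-subalgebra of $\mathcal M$. By Kaplansky's density theorem, we may restrict the supremum $\Gamma$ to self-adjoint contractions of the form $X=\sum_q\lambda_qW(iA_q\xi)$, with finitely many terms.

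Let $X_n$ be the self-adjoint part of $\sum_q\lambda_qU_n(A_q)^{\otimes n}$. These operators are uniformly bounded. Iterating (13) gives
$$\langle\iota_n\Psi,f(X_n)\iota_n\Psi\rangle\to\langle\Psi,f(X)\Psi\rangle$$
for polynomials $f$, and hence for all continuous $f$. Take $f(x)=\max(-1,\min(1,x))$. Then $f(X_n)$ is a contraction and $f(X)=X$. By (12), the lower limit of the trace norms is at least $\Gamma$. ∎

## 5. The local constant

For $R\ge1$ put $\sigma_R=\sigma_R^{n,\theta}=\int_{B_R}\varphi_h\,dh$. By (5), Riemann sums approximate $\sigma_R$ in trace norm, uniformly for large $n$ and for $\theta$ near $\theta_0$. Proposition 6 therefore gives a joint limit
$$\beta_R(\gamma)=\lim b(\varphi_0,\gamma\sigma_R).$$
For $\sigma=\sigma_R$, the bracket in (4) is $O_R(\gamma)$ when $\gamma\le1$. By Lemma 5 it is $O(\gamma^{-1/k})$ when $\gamma\ge1$. So we also have a finite joint limit
$$c_R=\lim D(\varphi_0\|\sigma_R)=\int_0^\infty\big(\min(1,\gamma)-\beta_R(\gamma)\big)\frac{d\gamma}\gamma .$$
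Because the base point is allowed to move,
$$D\Big(\varphi_g\,\Big\|\int_{g+B_R}\varphi_h\,dh\Big)\to c_R\quad\text{uniformly for }g\text{ in bounded sets}.\tag{14}$$

**Proposition 7.** As $R\to\infty$, $c_R$ decreases to $\kappa=\log\mathcal J(\theta_0)-\frac k2\log(2\pi e)$.

*Proof.* Monotonicity is clear. Fix $\varepsilon>0$. Choose a density $v$ supported in $B_1$ with $\sqrt v\in C_c^1$ and $v\le e^\varepsilon/|B_1|$. For $L\ge1$ put $v_L(h)=L^{-k}v(h/L)$. Then
$$\log|B_L|-\varepsilon\le H(v_L)\le\log|B_L|.$$
Let $\chi_{n,L}$ be the Holevo information of the family $h\mapsto\varphi_h^{n,\theta_0}$ with prior $v_L$. We estimate it first by Theorem 3 and then by (14).

By Lemma 4(i) and (ii), the matrix $\mathcal I_t$ of this ensemble tends to $L^{-2}I(v)+J_t(\theta_0)$. Theorem 3, (2) and dominated convergence give
$$\limsup_n\chi_{n,L}\le\log|B_L|+\kappa+o_{L\to\infty}(1).\tag{15}$$

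Next let $A$ be admissible in Lemma 4(iii) at $\theta_0$. As a trial operator for $V_t$, use $n^{-1/2}\sum_{l=1}^nA^{(l)}$, where $A^{(l)}$ acts on copy $l$. With $m_n=\operatorname{Tr}\rho_{\theta_0+h/\sqrt n}A$, its squared error at $h$ is
$$\|A-m_n1\|_{t,\rho_{\theta_0+h/\sqrt n}}^2+|\sqrt n\,m_n-z\cdot h|^2 .$$
This tends to $\|A\|_{t,\rho_{\theta_0}}^2$, uniformly on $B_L$. Hence $\limsup_nz^*V_tz\le z^*J_t(\theta_0)^{-1}z$ for all $z$. Since $V_t\le\operatorname{Cov}(v_L)$, Theorem 3 and the reverse Fatou lemma give
$$\liminf_n\chi_{n,L}\ge\log|B_L|-\varepsilon+\kappa.\tag{16}$$

For $g\in B_L$, the average state of the ensemble is at most $e^\varepsilon|B_L|^{-1}\int_{g+B_{2L}}\varphi_h\,dh$. By (14),
$$\liminf_n\chi_{n,L}\ge\log|B_L|-\varepsilon+c_{2L}.$$
Comparison with (15) gives $\lim_Rc_R\le\kappa+\varepsilon$.

Finally, apply (3) with $\tau=|B_{L+R}|^{-1}\sigma_{L+R}$. Since $g+B_R\subset B_{L+R}$ for $g\in B_L$, (14) gives
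$$\limsup_n\chi_{n,L}\le\log|B_{L+R}|+c_R .$$
Comparison with (16), as $L\to\infty$, gives $c_R\ge\kappa-\varepsilon$. ∎

The functions $\beta_R$ increase to a function $\beta\le1$. It is concave, hence continuous on $(0,\infty)$. By monotone convergence,
$$\int_0^\infty\big(\min(1,\gamma)-\beta(\gamma)\big)\frac{d\gamma}\gamma=\kappa.\tag{17}$$

## 6. Proof of Theorem 1

It remains to show that distant parameters do not contribute. A test against nearby parameters need not commute with a test against distant ones. We therefore run the two tests on disjoint sets of copies.

**Lemma 8.** There are $a,\delta>0$ and a measurement with finitely many outcomes whose outcome laws $q_\theta$ satisfy
$$|q_{\theta'}-q_\theta|\ge a\min(|\theta'-\theta|,\delta)$$
for all $\theta$ near $\theta_0$ and all $\theta'\in\Theta$. In particular, the regular points form an open set.

*Proof.* By (2), the $\partial_a\rho_{\theta_0}$ are linearly independent. So there is a finite-rank projection $P$ for which $\theta\mapsto P\rho_\theta P$ has injective derivative at $\theta_0$. On some ball $\theta_0+B_{2\delta}$ we then have $\|P(\rho_{\theta'}-\rho_\theta)P\|_1\ge a'|\theta'-\theta|$, with $a'>0$. This remains true when $P$ is enlarged.

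Put $\alpha=\operatorname{Tr}\rho_{\theta_0}(1-P)$ and $\Delta=\|P(\rho_{\theta'}-\rho_{\theta_0})P\|_1$. The inequality $\|\rho-P\rho P\|_1\le2\sqrt{\operatorname{Tr}\rho(1-P)}$ gives
$$\|\rho_{\theta'}-\rho_{\theta_0}\|_1\le\Delta+2\sqrt\alpha+2\sqrt{\alpha+\Delta}.$$
By (R2), the left side is bounded below for $\theta'$ outside the ball. Enlarging $P$ to make $\alpha$ small, we get a positive lower bound for $\Delta$ there. By continuity, such a bound persists when $\theta_0$ is replaced by a nearby $\theta$. Take an informationally complete measurement on $P\mathcal H$, with $1-P$ as one more outcome. ∎

Shrink $\delta$ so that $\mu$ has a bounded density on $\theta_0+B_{2\delta}$. Put $w_0=w(\theta_0)$ and
$$b_n(\gamma)=b(\rho_\theta^{\otimes n},\gamma n^{k/2}M_n^\mu).$$
We show that $b_n(\gamma)\to\beta(w_0\gamma)$ jointly, with bounds that allow passage to the limit in (4).

**Lower bound.** For each $R$ we have $n^{k/2}M_n^\mu\ge(w_0-o(1))\sigma_R$. Hence $\liminf b_n(\gamma)\ge\beta(w_0\gamma)$. By Lemma 5, eventually
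$$1-b_n(\gamma)\le C\gamma^{-1/k}\quad\text{for all }\gamma>0.\tag{18}$$

**A test against distant parameters.** Fix $0<\varepsilon<1$ and put $l=\lceil\varepsilon n\rceil$. For $1\le r\le\delta\sqrt n$, measure $l$ copies as in Lemma 8. Let $S_r$ be the test that accepts when the empirical law is within $ar/(2\sqrt n)$ of $q_\theta$.

By Hoeffding's inequality, the test rejects under $\theta$ with probability at most $Ce^{-cr^2}$. If $|\theta'-\theta|>r/\sqrt n$, it accepts under $\theta'$ with probability at most $Ce^{-cn\min(|\theta'-\theta|,\delta)^2}$. Integrate separately over $|\theta'-\theta|\le\delta$, where the density is bounded, and over the complement. This gives
$$\operatorname{Tr}\rho_\theta^{\otimes l}(1-S_r)+n^{k/2}\int_{|\theta'-\theta|>r/\sqrt n}\operatorname{Tr}\rho_{\theta'}^{\otimes l}S_r\,d\mu(\theta')\le Ce^{-cr^2},\tag{19}$$
with constants $C,c>0$ that depend on $\varepsilon$ but not on $n$, $r$ or $\theta$.

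**Upper bound.** Fix $R$ and $\gamma$, and put $m=n-l$. On the remaining $m$ copies,
$$n^{k/2}\int_{|\theta'-\theta|\le R/\sqrt n}\rho_{\theta'}^{\otimes m}\,d\mu(\theta')\le\big(w_0(1-\varepsilon)^{-k/2}+o(1)\big)\sigma_R^{m,\theta}.$$
Let $T$ be an optimal test for $\rho_\theta^{\otimes m}$ against $\gamma$ times the left side, and use $T\otimes S_R$ on all $n$ copies. Its acceptance probability is at most that of either factor. Its rejection probability is at most the sum of theirs. By (19),
$$\limsup b_n(\gamma)\le\beta_R\big(\gamma w_0(1-\varepsilon)^{-k/2}\big)+C(1+\gamma)e^{-cR^2}.$$
Let $R\to\infty$ and then $\varepsilon\to0$. We conclude that $b_n(\gamma)\to\beta(w_0\gamma)$.

**Domination for $\gamma\le1$.** Use $S_r$ alone, with $\varepsilon=\frac12$. By (19),
$$b_n(\gamma)\le Ce^{-cr^2}+C\gamma r^k$$
for $1\le r\le\delta\sqrt n$. The same bound holds for $r>\delta\sqrt n$, because $b_n(\gamma)\le\gamma n^{k/2}$. Taking $r=\gamma^{-1/(2k)}$ gives $b_n(\gamma)\le C\sqrt\gamma$.

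This bound and (18) justify dominated convergence in (4). By (17),
$$D(\rho_\theta^{\otimes n}\|M_n^\mu)-\tfrac k2\log n\ \longrightarrow\ \int_0^\infty\big(\min(1,\gamma)-\beta(w_0\gamma)\big)\frac{d\gamma}\gamma=\kappa-\log w_0 .$$
Uniformity on compact sets follows from the joint limit and the continuity of $\mathcal J/w$. ∎

## 7. Proof of Theorem 2

By (2), $\mathcal J$ is bounded on the regular set and $0<Z<\infty$. By Lemma 8, the nonregular points form a compact null set $\Sigma$.

**Upper bound.** For $f\in C(\Theta)$, put $Z_f=\int_\Theta e^f\mathcal J\,d\theta$. We claim that
$$\limsup_n\ \inf_\tau\ \sup_{\theta\in\Theta}\big[D(\rho_\theta^{\otimes n}\|\tau)-a_n+f(\theta)\big]\le\log Z_f.\tag{20}$$
As in the classical work of Xie and Barron [20], we add a little mass near the singular points.

By Kirszbraun's theorem, $\xi$ extends to a Lipschitz map from $\mathbb R^k$ to the self-adjoint part of $\mathsf{HS}$. Normalizing and squaring extends $\rho_\theta$ to a neighborhood of $\Theta$, where (5) applies. Let $\Sigma_{2\delta}$ be the $2\delta$-neighborhood of $\Sigma$ in $\mathbb R^k$. For small $\delta$ put
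$$\tilde\tau_n=\int_\Theta\rho_\theta^{\otimes n}e^{f}\mathcal J\,d\theta+\lambda\int_{\Sigma_{2\delta}}\rho_\theta^{\otimes n}\,d\theta .$$

On the compact set where $\operatorname{dist}(\theta,\Sigma)\ge\delta$, drop the second term and apply Theorem 1. Uniformly on this set,
$$D(\rho_\theta^{\otimes n}\|\tilde\tau_n)\le a_n-f(\theta)+o(1).$$

At the remaining points, for $n\ge\delta^{-2}$, we have $\tilde\tau_n\ge\lambda n^{-k/2}\int_{B_1}\varphi_h^{n,\theta}dh$. By (5) and Lemma 5,
$$D(\rho_\theta^{\otimes n}\|\tilde\tau_n)\le\tfrac k2\log n-\log\lambda+C,$$
with $C$ independent of $\delta$. Fix $\lambda$, independently of $\delta$, so that this is at most $a_n-\max f$.

Normalizing $\tilde\tau_n$ adds $\log(Z_f+\lambda|\Sigma_{2\delta}|)$ to these bounds. Since $|\Sigma_{2\delta}|\to0$ as $\delta\to0$, (20) follows.

**Lower bound.** Put $f_n(\theta)=D(\rho_\theta^{\otimes n}\|M_n^\pi)-a_n$. By Theorem 1, $f_n\to\log Z$ uniformly on compact sets of regular points. By (3) and data processing, whenever $D(\mu\|\pi)<\infty$,
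$$\chi_n(\mu)-a_n\ge\int f_n\,d\mu-D(\mu\|\pi).\tag{21}$$

**(a)** Take $\mu=\pi(\cdot\,|K)$ in (21), where $K$ is a compact set of regular points. This gives $\liminf(\mathcal C_n-a_n)\ge\log Z+\log\pi(K)$, and $\pi(K)$ can be arbitrarily close to $1$. By (3), $\mathcal C_n\le\mathcal R_n$. Now (20) with $f=0$ proves (a).

**(b)** Suppose that $\mu_n\to\mu$ weakly, possibly along a subsequence. By (3) and (20),
$$\limsup(\chi_n(\mu_n)-a_n)\le\log Z_f-\int f\,d\mu .$$
The Donsker–Varadhan formula states that $D(\mu\|\pi)=\sup_{f\in C(\Theta)}\{\int f\,d\mu-\log\int e^fd\pi\}$. Hence
$$\limsup(\chi_n(\mu_n)-a_n)\le\log Z-D(\mu\|\pi).\tag{22}$$
If $\mu_n$ is asymptotically optimal, then (a) and (22) force every weak limit point to equal $\pi$. Compactness proves (b).

**(c)** The upper bound is (22). For the lower bound we may assume $D(\mu\|\pi)<\infty$; write $g=d\mu/d\pi$.

The bi-Lipschitz hypothesis gives $\pi\{\theta':\|\xi_{\theta'}-\xi_\theta\|\le r\}\le Cr^k$. Also $0\le\langle\xi_\theta,\xi_{\theta'}\rangle\le e^{-\|\xi_\theta-\xi_{\theta'}\|^2/2}$. By the standard inequality $D(\rho\|\tau)\ge-2\log\operatorname{Tr}\sqrt\rho\sqrt\tau$ and Cauchy–Schwarz, every state $\tau$ satisfies
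$$\int e^{-D(\rho_\theta^{\otimes n}\|\tau)/2}\,d\pi\le\Big\|\int\xi_\theta^{\otimes n}d\pi\Big\|=\Big(\iint\langle\xi_\theta,\xi_{\theta'}\rangle^n\,d\pi\,d\pi\Big)^{1/2}\le Cn^{-k/4}.\tag{23}$$

Thus $e^{f_n^-/4}$ is bounded in $L^2(\pi)$, where $f_n^-$ is the negative part of $f_n$. By Young's inequality, $gf_n^-/4\le g\log^+g+e^{f_n^-/4}$. So the functions $gf_n^-$ are uniformly integrable with respect to $\pi$. Fatou's lemma gives $\liminf\int f_n\,d\mu\ge\log Z$, and (21) completes the proof. ∎

Under the hypothesis of (c), estimate (23) also gives a quantum form of Rissanen's lower bound [17]. For any code, the parameters with redundancy below $\frac k2\log n-x$ have $\pi$-measure at most $Ce^{-x/2}$.

## 8. Consequences

**Qubits.** In Bloch coordinates at radius $r$, put $s=2t-1$. The radial entry of $J_t$ is $1/(1-r^2)$. The transverse block is
$$\frac1{1-s^2r^2}\begin{pmatrix}1&\pm isr\\ \mp isr&1\end{pmatrix}.$$
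Thus $\det J_t=1/\big((1-r^2)(1-s^2r^2)\big)$, and
$$\mathcal J=\frac e{1-r^2}\Big(\frac{1-r}{1+r}\Big)^{1/(2r)}.\tag{24}$$
Theorem 1 recovers the constant in [15, Theorem 9] for $r<1$, including the nonclassical term, and extends it to priors without rotational symmetry. For real qubits, a case left conjectural in [15], the determinant is the same. So (24) also holds on the disc, with $k=2$.

**All states on $\mathbb C^d$.** Parametrize by $\xi=X/\|X\|_{\mathsf{HS}}$, with $X\ge0$ and $\operatorname{Tr}X=1$. All hypotheses of Theorem 2 hold. To compute $\mathcal J$, use Hilbert–Schmidt orthonormal linear coordinates for $\rho$. Then $J_t$ is the compression to traceless matrices of the operator with eigenvalues $(tp_i+(1-t)p_j)^{-1}$. By the cofactor formula, $\det J_t=d^{-1}\prod_{i,j}(tp_i+(1-t)p_j)^{-1}$. Hence
$$\mathcal J=\frac1{\sqrt{d\prod_ip_i}\ \prod_{i<j}\mathsf I(p_i,p_j)},\qquad \mathsf I(x,y)=\exp\int_0^1\log(tx+(1-t)y)\,dt .$$
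This is Hayashi's prior [11]. Theorem 2 gives the minimax constant with the supremum taken at each $n$ over all states, including singular ones.

**Arbitrary compact symmetry groups.** Let a compact Lie group act unitarily on $\mathbb C^d$. Let $\rho$ be any state whose orbit $\mathcal O$ has dimension $k\ge1$. Triangulate $\mathcal O$ and place the simplices disjointly in $\mathbb R^k$. Theorem 2(c) applies, and $\pi$ is the invariant measure. With $S$ the von Neumann entropy, the relative entropy of asymmetry [8] of $n$ copies is therefore
$$S\Big(\int(U_g\rho U_g^*)^{\otimes n}dg\Big)-nS(\rho)=\frac k2\log\frac n{2\pi e}+\log\int_{\mathcal O}\mathcal J+o(1).$$

**No metric gives the general answer.** Classically, one metric yields the optimal prior for every model. This fails already for curves of qubit states.

**Corollary 9.** There is no continuous Riemannian metric on the open Bloch ball whose normalized arc length equals $\pi$ on every smooth compact embedded arc.

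*Proof.* Suppose there is one. The ratio of $\mathcal J$ to the length of the tangent vector is then constant along each arc. Any two tangent directions at distinct points lie on a common arc, so this ratio is a global constant. Hence $\mathcal J^2$ is a quadratic form in the tangent vector.

At radius $0<r<1$, a tangent vector with radial component $a$ and transverse component $b$ has
$$\mathcal J^2(a,b)=\exp\int_0^1\log\Big(\frac{a^2}{1-r^2}+\frac{b^2}{1-s^2r^2}\Big)ds .$$
A quadratic form that is even in $a$ satisfies $\mathcal J^2(1,1)=\mathcal J^2(1,0)+\mathcal J^2(0,1)$. But the geometric mean is strictly superadditive on positive functions that are not proportional. This is a contradiction. ∎
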